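\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathrm N}
\newcommand{\B}{\mathcal B}
\newcommand{\patt}{\mathrm{patt}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sign}{\mathrm{sign}}

\title{Pattern recovery in high dimension:\\ SLOPE is nearly optimal among polynomial-time methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SLOPE can merge regression coefficients into clusters of equal absolute value. We determine how much this structure is worth in high dimension. Consider a Gaussian design with $n$ observations, $p$ predictors, noise level $\sigma$ and at most $k$ clusters, with no sparsity assumption, and let $\nu=(n-p)_++p/k^2$. For $n\ge p-cp/k^2$ and $k\le c\sqrt{p/\log p}$, we prove that SLOPE with linear weights has sup-norm error $O(\sigma\sqrt{\log p/\nu})$. After thresholding, it recovers every pattern whose gaps exceed this level. We then prove that no polynomial-time estimator can improve on the gap, on the estimation error, or on the number $p/k^2$ of saved observations by more than a factor $p^{o(1)}$, unless worst-case lattice problems admit efficient quantum algorithms. Under a subexponential hardness assumption the factor is polylogarithmic. The barrier is computational: for $n=p$, exhaustive search solves the hard instances with gaps $k$ times smaller than those required by SLOPE.
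\end{abstract}

\section{Introduction}

In many regression problems the coefficients are not sparse but shared: whole groups of predictors act on the response with the same strength. We study this situation in the model
\begin{equation}\label{eq:model}
Y=X\beta+\varepsilon,
\end{equation}
where $X\in\R^{n\times p}$ has i.i.d.\ $\N(0,1)$ entries and $\varepsilon\sim\N(0,\sigma^2I_n)$ is independent of $X$. The SLOPE estimator \cite{slope} is a minimizer of
\begin{equation}\label{eq:slope}
\tfrac12\|Y-Xb\|^2+\alpha J_\Lambda(b),\qquad J_\Lambda(b)=\sum_{i=1}^p\lambda_i|b|_{(i)},
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_p\ge0$ and $|b|_{(1)}\ge\dots\ge|b|_{(p)}$. Its solutions have ties in absolute value. The signs, the clusters of tied coordinates and the order of these clusters form the SLOPE pattern \cite{ST}.

Bogdan, Dupuis, Graczyk, Ko{\l}odziejek, Skalski, Tardivel and Wilczy\'nski \cite{source} characterized pattern recovery by SLOPE and derived its irrepresentability condition. A weaker condition, accessibility, suffices once the estimator is thresholded \cite{GSST}, and related two-step procedures are studied in \cite{HWBK}. The consistency results of these papers keep $p$ fixed, and \cite{source} points to the high-dimensional regime as the next step. The high-dimensional rates of \cite{SC,BLT} are expressed through sparsity and take no account of clusters. Yet the appeal of clustering is the hope that a vector with $k$ clusters behaves like a vector with $k$ parameters. It is therefore natural to ask how much clustering helps when $p$ is large, and whether another practical method could exploit it better than SLOPE.

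We answer both questions. Least squares has $n-p$ residual degrees of freedom. Our results say that $k$ clusters raise this number to
\begin{equation}\label{eq:nu}
\nu=(n-p)_++\frac p{k^2},
\end{equation}
and that no efficient method can raise it much further.
\begin{itemize}
\item[a)] If $n\ge p-cp/k^2$, SLOPE with linearly decreasing weights estimates every coordinate to within $C\sigma\sqrt{\log p/\nu}$. It then recovers the pattern after thresholding (Theorem~\ref{th:upper}).
\item[b)] No choice of weights, even one that depends on the data, saves more than $Cp/k^2$ observations on all patterns (Proposition~\ref{prop:convex}).
\item[c)] Under a standard lattice assumption, no polynomial-time estimator recovers patterns with gaps much smaller than $\sigma/\sqrt\nu$. If $p-n$ is much larger than $p/k^2$, no polynomially large gap is enough (Theorem~\ref{th:lower}).
\end{itemize}
Statements a) and b) are unconditional. Statement c) also covers $n\ge p$, where $X$ has full column rank.

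Convex recovery over a known finite alphabet is studied in \cite{KKLP}. For a fixed limiting distribution of the coefficients and $n/p$ fixed, the optimal SLOPE weights are described in \cite{HL}, and a barrier for convex penalties is proved in \cite{CM}. For coefficients $\pm1$ and $n=p$, a polynomial-time detector reaches the maximum-likelihood threshold \cite{Pap}. Theorem~\ref{th:lower} shows that this does not extend to large alphabets. The closest hardness result for regression is \cite{GVV24}. It treats sparse regression with ill-conditioned designs in the identifiable regime, and with essentially isotropic designs in the unidentifiable regime. In \cite{BRVV}, lattice assumptions are used to show that it is hard to find an integer vector that a Gaussian matrix contracts, a problem with no planted signal. Our instances have an i.i.d.\ Gaussian design and an identifiable signal, and the lower bound is matched by an estimator.

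Several tools are borrowed. The upper bound leaves out one predictor at a time, as in \cite{EK}, and uses Gaussian calculus for convex estimators in the spirit of \cite{BZ}. The lower bound starts from the continuous learning with errors problem \cite{BRST}. It uses Gaussian smoothing modulo one \cite{MR,GVV22} and a real analogue of the duality between learning with errors and knapsack problems \cite{MM}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and the computational assumption. Section~\ref{sec:upper} contains the results on SLOPE, and Section~\ref{sec:lower} the results on arbitrary estimators. Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Preliminaries and basic notions}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $P_V$ for the orthogonal projection onto a subspace $V$. The letters $c,C$ denote positive absolute constants whose values may change.

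\subsection{Patterns, gaps and thresholding}

\begin{definition}
For $b\in\R^p$, let $0=s_0<s_1<\dots<s_k$ be the distinct elements of $\{0,|b_1|,\dots,|b_p|\}$. We say that $b$ has $k$ clusters. Its pattern is given by $\patt(b)_i=\sign(b_i)\,j$ when $|b_i|=s_j$, and its gap is $\gap(b)=\min_j(s_j-s_{j-1})$, with $\gap(0)=\infty$. The set of vectors with at most $k$ clusters is $\B_k$, and $\B_k(\Delta)=\{b\in\B_k\colon\gap(b)\ge\Delta\}$.
\end{definition}

The vectors with a given pattern $M$ span a subspace $E_M$, whose dimension is the number of clusters.

\begin{definition}
Let $t>0$. Sort the numbers $0,|b_1|,\dots,|b_p|$, cut the list wherever two neighbours differ by more than $2t$, and label the groups $0,1,2,\dots$ in increasing order. The thresholded pattern $\patt_t(b)$ has as $i$th coordinate $\sign(b_i)$ times the label of $|b_i|$.
\end{definition}

\begin{example}
For $b=(3.1,-2.9,0.1,1.0)'$ we have $\patt(b)=(4,-3,1,2)'$ and $\patt_{0.15}(b)=(2,-2,0,1)'$.
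\end{example}

It follows from the definition that
\begin{equation}\label{eq:thr}
\|b-\beta\|_\infty\le t\ \text{ and }\ \gap(\beta)>4t\quad\Longrightarrow\quad\patt_t(b)=\patt(\beta).
\end{equation}
We use the linear weights $\lambda_i=(p+1-i)/p^{3/2}$, a special case of OSCAR \cite{oscar}, and write $J$ for the corresponding norm. Thus $\|\Lambda\|\le1$ and $\lambda_1=p^{-1/2}$. Since $J(b)=p^{-3/2}\sum_{i\le j}\max(|b_i|,|b_j|)$, problem \eqref{eq:slope} is a convex quadratic program of polynomial size.

\subsection{The computational assumption}

\begin{definition}[\cite{BRST}]
In the problem $\mathrm{CLWE}(m,\eta)$ one observes independent samples $(a_i,b_i)\in\R^m\times\R/\Z$ with $a_i\sim\N(0,I_m)$, and must distinguish two cases. In the \emph{null} case, $b_i$ is uniform and independent of $a_i$. In the \emph{planted} case,
\[
b_i=a_i'u+\eta e_i \pmod 1,\qquad e_i\sim\N(0,1),
\]
where $u$ is drawn once, uniformly on the sphere of radius $\sqrt m$. The advantage of a test is the absolute difference between its acceptance probabilities in the two cases.
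\end{definition}

\begin{definition}
An integer sequence $m=m(p)$ is \emph{admissible} if, for every $a>0$, no randomized algorithm running in time polynomial in $p$ solves $\mathrm{CLWE}(m(p),p^{-a})$ with advantage bounded away from zero for all large $p$.
\end{definition}

Our normalization corresponds to $\gamma=\sqrt{2\pi m}\ge2\sqrt m$ in \cite{BRST}. By \cite[Corollary 3.2]{BRST}, a polynomial-time algorithm with non-negligible advantage for $\mathrm{CLWE}(m,\eta)$, where $1/\eta$ is polynomial in $m$, gives a polynomial-time quantum algorithm for the worst-case lattice problems GapSVP and SIVP with polynomial approximation factors. Noise can always be added to the samples. Hence:
\begin{itemize}
\item[(H1)] If these lattice problems have no polynomial-time quantum algorithm, then $m=\lceil p^\epsilon\rceil$ is admissible for every $\epsilon\in(0,1)$.
\item[(H2)] If, for some $\delta>0$, $\mathrm{CLWE}(m,e^{-m^\delta})$ cannot be solved with constant advantage in time $e^{m^\delta}$, then $m=\lceil(\log p)^{2/\delta}\rceil$ is admissible.
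\end{itemize}
The hypothesis in (H2) is the continuous form of the subexponential learning with errors assumption; see \cite{GVV22} for the reduction between the two problems. As in \cite{BRST}, we suppress the rounding of real numbers to polynomially many bits. All parameter sequences are assumed computable in time polynomial in $p$.

\section{Pattern recovery by thresholded SLOPE}\label{sec:upper}

The first main result assumes neither sparsity nor irrepresentability. The sizes of the clusters and their levels are arbitrary and unknown.

\begin{theorem}\label{th:upper}
There are absolute constants $c_0,C>0$ with the following property. Let $p\ge2$, $k\ge1$, $d=\lfloor c_0p/k^2\rfloor$ and $\alpha=\sigma d/1600$. Assume that
\[
d\ge C\log p\qquad\text{and}\qquad n\ge p-d .
\]
Then for every $\beta\in\B_k$, with probability at least $1-1/p$, every minimizer $\hat\beta$ of \eqref{eq:slope} with the linear weights satisfies
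\[
\|\hat\beta-\beta\|_\infty\le t:=C\sigma\sqrt{\frac{\log p}{\nu}} .
\]
On this event $\|\hat\beta-\beta\|^2\le C^2\sigma^2p\log p/\nu$, and $\patt_t(\hat\beta)=\patt(\beta)$ whenever $\gap(\beta)>4t$.
\end{theorem}

\begin{remark}
(i) When $n=p$, each coordinate of the least squares estimator has error of order $\sigma$, whereas the bound for SLOPE is $C\sigma k\sqrt{\log p/p}$. When $n<p$, the theorem covers vectors with no zero coordinate, which no sparsity-based guarantee does.

(ii) The weights do not depend on $k$. The scalars $\alpha$ and $t$ require $\sigma$ and an upper bound on the number of clusters. We have not optimized the constants.
\end{remark}

Recall that the pattern of $\beta$ is accessible if $\beta$ minimizes $J_\Lambda$ on $\{b\colon Xb=X\beta\}$ \cite{ST,GSST}. The next result shows that the order $p/k^2$ is not an artefact of the linear weights. A norm is called symmetric if it is invariant under permutations and sign changes of the coordinates.

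\begin{proposition}\label{prop:convex}
For $2\le k\le p^{1/3}$ there is a pattern $M$ with $k$ clusters such that the following holds. If $n\le p-Cp/k^2$, then with probability at least $1-e^{-p/(2k^2)}$ no vector $\beta$ with pattern $M$ minimizes any symmetric norm on $\{b\colon Xb=X\beta\}$. In particular, $M$ is not accessible for any $\Lambda$.
\end{proposition}

\section{The limit of polynomial-time pattern recovery}\label{sec:lower}

We now allow any randomized polynomial-time estimator. It may know all the parameters, including the possible values of the coefficients and their prior distribution.

\begin{theorem}\label{th:lower}
Let $m$ be admissible and put $\Gamma=m(\log p)^2$. Let $n=n(p)$ and $k=k(p)\le\sqrt p$ satisfy $\Gamma\nu\le p/4$. Consider either of the following cases:
\begin{itemize}
\item[(i)] $\Delta=\sigma/(\Gamma\sqrt\nu)$;
\item[(ii)] $n\le p-\Gamma p/k^2$ and $\Delta=\sigma p^a$, where $a\ge0$ is any constant.
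\end{itemize}
There is a prior with i.i.d.\ coordinates that gives probability $1-o(1)$ to $\Delta\{-k,\dots,k\}^p\subset\B_k(\Delta)$ and under which all polynomial-time estimators $\hat M$ and $\hat\beta$ in model \eqref{eq:model} satisfy
\[
\liminf_{p\to\infty}\PP\big(\hat M=\patt(\beta)\big)=0,\qquad
\liminf_{p\to\infty}\PP\big(\|\hat\beta-\beta\|\le\Delta\sqrt p\big)=0 .
\]
\end{theorem}

\begin{remark}
(i) Theorems~\ref{th:upper} and~\ref{th:lower} match up to a power of $\Gamma$. In polynomial time, the smallest recoverable gap is $\sigma/\sqrt\nu$, the smallest squared error on $\B_k$ is $\sigma^2p/\nu$, and the largest number of saved observations is $p/k^2$. Under (H1), $\Gamma$ can be taken smaller than any fixed power of $p$. Under (H2) it is polylogarithmic.

(ii) The condition $\Gamma\nu\le p/4$ loses nothing at this precision. If it fails, then $n\le5\Gamma\nu$. The elementary lower bounds $\sigma/\sqrt n$ for the gap and $\sigma^2p/n$ for the squared error, valid for all estimators, then already match Theorem~\ref{th:upper} up to a power of $\Gamma$. When $n<p$ and the condition fails, we also have $p/k^2>p/(4\Gamma)$.

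(iii) Some upper bound on $\Delta/\sigma$ is necessary in case (ii). With exponentially small noise, lattice reduction recovers integer vectors from a single observation \cite{GZ}.
\end{remark}

The instances of Theorem~\ref{th:lower} are statistically easy at much smaller gaps.

\begin{proposition}\label{prop:it}
Let $p/2\le n\le2p$, $1\le k\le\sqrt p$ and
\[
\Delta\ge C\sigma\,k^{(p-n)_+/n}\sqrt{\log p/p}.
\]
For every $\beta\in\Delta\{-k,\dots,k\}^p$, least squares over this finite set returns $\beta$ with probability $1-O(1/p)$.
\end{proposition}

\begin{example}
Let $k=\lfloor p^\theta\rfloor$ with $0<\theta<1/2$, and let $\beta\in\Delta\{-k,\dots,k\}^p$. The table gives $\Delta/\sigma$ up to factors $p^{o(1)}$. The last column assumes the hypothesis of (H1).
\begin{center}
\begin{tabular}{l|ccc}
 & sufficient for & sufficient for & necessary in\\
 & exhaustive search & thresholded SLOPE & polynomial time\\\hline
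$n=2p$ & $p^{-1/2}$ & $p^{-1/2}$ & $p^{-1/2}$\\
$n=p$ & $p^{-1/2}$ & $p^{\theta-1/2}$ & $p^{\theta-1/2}$\\
$n=p/2$ & $p^{\theta-1/2}$ & --- & above every power of $p$
\end{tabular}
\end{center}
\end{example}

\section{Discussion}\label{sec:disc}

For independent Gaussian predictors, clustering does not let an efficient method treat a $k$-cluster vector as $k$-dimensional uniformly over $\B_k$. It is worth about $p/k^2$ extra observations, and SLOPE with one fixed weight sequence already obtains them. Adaptive, Bayesian or nonconvex versions of SLOPE may do better on particular patterns. Under (H2), their worst-case gain is at most polylogarithmic.

The lower bound is conditional, as any such bound must be at present. Because of the factor $\Gamma$, it says nothing about bounded $k$, where sharp constants remain open. Our analysis also leaves out correlated designs. The experiments in \cite{source} suggest that the gain from clustering can be much larger when the clusters follow the correlations, and it would be valuable to find the analogue of \eqref{eq:nu} in that setting.

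\appendix
\section{Proofs}

A matrix or vector is called standard if its entries are i.i.d.\ $\N(0,1)$. We use three classical facts.
\begin{itemize}
\item[(F1)] \cite{Gordon} Let $X\in\R^{n\times p}$ and $G\in\R^p$ be standard, let $T$ be a closed subset of the unit sphere, and let $\psi$ be continuous. With probability at least $1-e^{-s^2/2}$,
\[
\min_{h\in T}\{\|Xh\|+\psi(h)\}\ge\sqrt{n-1}-\E\max_{h\in T}\{G'h-\psi(h)\}-s .
\]
\item[(F2)] \cite{Pisier} For a locally Lipschitz function $f$ of a standard vector and $q\ge2$, we have $\|f-\E f\|_{L^q}\le C\sqrt q\,\big\|\,\|\nabla f\|\,\big\|_{L^q}$.
\item[(F3)] \cite{Szarek} For $j\le N/2$, the $j$th smallest singular value of a standard $N\times N$ matrix is at most $Cj/\sqrt N$ with probability at least $1-Ce^{-cj^2}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:upper}}

Take $c_0=6400^{-2}$. The assumption $d\ge C\log p$ lets us suppose that $p$ is large. The first lemma says that the penalty controls the directions that the design does not see.

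\begin{lemma}\label{lem:key}
Fix $\beta\in\B_k$ and an index $i$, and let $X$ be standard with $n\ge p-d$. With probability at least $1-Ce^{-cd}$,
\begin{equation}\label{eq:key}
J(\beta+h)-J(\beta)\ge|h_i|-\frac5{\sqrt d}\|Xh\|\qquad\text{for all }h\in\R^p .
\end{equation}
\end{lemma}

\begin{proof}
\emph{A cube of subgradients.} By symmetry, assume $\beta_1\ge\dots\ge\beta_p\ge0$. The indices split into at most $k+1$ intervals on which $\beta$ is constant. Let $\ell=\lfloor p/(4(k+1))\rfloor\ge p/(16k)$. Cut each interval into blocks of length $2\ell$, leaving fewer than $2\ell$ indices unused. At most $p/2$ indices are unused in total. Within each block, pair each index $j$ of the first half with $j+\ell$. This gives $r\ge p/4$ disjoint pairs. Let $B$ be the $r\times p$ matrix with $(Bh)_j=h_j-h_{j+\ell}$, its rows being indexed by the pairs.

Exchanging the two weights in any set of pairs turns $\Lambda$ into a vector $v$ with $v'\beta=J(\beta)$ and $v'b\le J(b)$ for all $b$. Let $\mu$ be the average of these vectors, so that $\|\mu\|\le1$. Maximizing $v'h$ over the exchanges gives
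\begin{equation}\label{eq:cube}
J(\beta+h)-J(\beta)\ge\mu'h+\frac{\ell}{2p^{3/2}}\|Bh\|_1\ge\mu'h+\frac{\|Bh\|_1}{32k\sqrt p}.
\end{equation}

\emph{The $\ell_1$ term.} For unit $h$, the quantity $G'h-\|Bh\|_1$ is at most the distance from $G$ to $B'[-1,1]^r$. This set is a cube of half-side $\sqrt2$ in an $r$-dimensional subspace. The mean squared distance is therefore
\[
p-r+r\,\E(|G_1|-\sqrt2)_+^2\le p-r/2\le7p/8 .
\]
Since $n\ge0.95p$, (F1) shows that with probability at least $1-e^{-cp}$,
\begin{equation}\label{eq:kashin}
\|Xh\|+\|Bh\|_1\ge\frac{\sqrt p}{50}\|h\|\qquad\text{for all }h.
\end{equation}

\emph{The linear term.} Fix $w$ with $\|w\|\le1$, and let $X_0$ consist of the first $p-d$ rows of $X$. Write $w=X_0'z+w_0$ with $w_0\in\ker X_0$. The kernel is a uniformly distributed subspace of dimension $d$, so $\|w_0\|^2\le4d/p$ with probability at least $1-Ce^{-cd}$. Next, $X_0=W^{1/2}Q$, where the Wishart matrix $W=X_0X_0'$ is independent of $Q$ and $Q$ has orthonormal rows. Hence $\|z\|^2=(Qw)'W^{-1}(Qw)$ is distributed as $\|Qw\|^2/\chi^2_{d+1}$ given $Q$. It is at most $4/d$ with probability at least $1-e^{-cd}$. On these events,
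\begin{equation}\label{eq:lin}
|w'h|\le\frac2{\sqrt d}\|Xh\|+2\sqrt{\frac dp}\,\|h\|\qquad\text{for all }h.
\end{equation}

Our choice of $c_0$ gives $1/(1600k)\ge4\sqrt{d/p}$. By \eqref{eq:kashin} and by \eqref{eq:lin} with $w=\mu$, the right side of \eqref{eq:cube} is at least $2\sqrt{d/p}\,\|h\|-3\|Xh\|/\sqrt d$. Applying \eqref{eq:lin} to the $i$th basis vector gives \eqref{eq:key}.
\end{proof}

The second lemma shows that a small independent perturbation of Gaussian noise increases a smooth convex function with high probability.

\begin{lemma}\label{lem:perturb}
Let $\Phi\colon\R^n\to\R$ be convex with $1$-Lipschitz gradient. Let $g_0,g$ be independent standard vectors, $\varepsilon=\sigma g_0$, and
\[
\kappa=\sigma^{-2}\,\E\big[(\nabla\Phi(\varepsilon)-\nabla\Phi(0))'\varepsilon\big].
\]
There is an absolute constant $C_1\ge1$ such that, if $q\ge2$, $\|\nabla\Phi(0)\|\le\sigma\sqrt\kappa$ and $C_1\sigma\sqrt{q/\kappa}\le\tau\le\sigma$, then
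\[
\PP\big(\Phi(\varepsilon+\tau g)-\Phi(\varepsilon)\le\tau^2\kappa/6\big)\le e^{-q}.
\]
\end{lemma}

\begin{proof}
Put $D=\Phi(\varepsilon+\tau g)-\Phi(\varepsilon)$. The function $s\mapsto\E\Phi(sg_0)$ is convex, with derivative $\sigma\kappa$ at $s=\sigma$. Therefore
\begin{equation}\label{eq:ED}
\E D\ge\sigma\kappa\big(\sqrt{\sigma^2+\tau^2}-\sigma\big)\ge\tau^2\kappa/3\ge C_1^2\sigma^2q/3 .
\end{equation}
Let $\xi=\nabla\Phi(\varepsilon+\tau g)-\nabla\Phi(\varepsilon)$. A convex function with $1$-Lipschitz gradient satisfies
\[
\|\xi\|^2\le2\big(D-\tau g'\nabla\Phi(\varepsilon)\big),\qquad
\|\nabla\Phi(\varepsilon)-\nabla\Phi(0)\|^2\le(\nabla\Phi(\varepsilon)-\nabla\Phi(0))'\varepsilon .
\]
Hence $\E\|\xi\|^2\le2\E D$ and $\E\|\nabla\Phi(\varepsilon)\|^2\le4\sigma^2\kappa$. Both $\|\xi\|$ and $\|\nabla\Phi(\varepsilon)\|$ are $3\sigma$-Lipschitz in $(g_0,g)$. By (F2), their $L^q$ norms are at most $\sqrt{2\E D}+C\sigma\sqrt q$ and $2\sigma\sqrt\kappa+C\sigma\sqrt q$ respectively.

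The gradient of $D$ in $(g_0,g)$ is $\big(\sigma\xi,\ \tau\xi+\tau\nabla\Phi(\varepsilon)\big)$. By \eqref{eq:ED}, its $L^q$ norm is at most
\[
C\sigma\big(\sqrt{\E D}+\sigma\sqrt q+\tau\sqrt\kappa\big)\le C\sigma\sqrt{\E D}.
\]
Using (F2) and \eqref{eq:ED} again, $\|D-\E D\|_{L^q}\le C\sigma\sqrt{q\,\E D}\le C\,\E D/C_1$. This is at most $\E D/(2e)$ if $C_1$ is large. Markov's inequality gives $\PP(D\le\E D/2)\le e^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Write $\alpha=a\sigma d$ with $a=1/1600$. Fix $i$. Let $X_i$ be the $i$th column of $X$, and $X_{-i}$ the matrix of the other columns. Define
\[
\Phi(y)=\min_{h\colon h_i=0}\Big\{\tfrac12\|y-Xh\|^2+\alpha\big(J(\beta+h)-J(\beta)\big)\Big\}.
\]
This function depends on $X$ only through $X_{-i}$, and $\Phi(0)\le0$. It is the Moreau envelope of a closed convex function. It is therefore convex with $1$-Lipschitz gradient, and $\nabla\Phi(y)=y-Xh$ for any minimizer $h$. Let $\kappa$ be as in Lemma~\ref{lem:perturb}, the expectation being conditional on $X_{-i}$.

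\emph{Step 1: the hypotheses of Lemma~\ref{lem:perturb}.} Replace the $i$th column of $X$ by $\varepsilon/\sigma$. The new matrix is standard. Let $\mathcal E$ be the event that it satisfies \eqref{eq:key}.

On $\mathcal E$, apply \eqref{eq:key} to a minimizer $h$ for $y=0$. Since $\Phi(0)\le0$, we get $\frac12\|Xh\|^2\le5\alpha\|Xh\|/\sqrt d$, so
\begin{equation}\label{eq:grad0}
\|\nabla\Phi(0)\|\le10a\sigma\sqrt d .
\end{equation}
Now take any $h$ with $h_i=0$, and apply \eqref{eq:key} after changing its $i$th coordinate to $-\sigma$. This change alters $J(\beta+h)$ by at most $\sigma/\sqrt p\le\sigma/2$. Thus $J(\beta+h)-J(\beta)\ge\sigma/2-5\|\varepsilon-Xh\|/\sqrt d$, and on $\mathcal E$
\begin{equation}\label{eq:Phi}
\Phi(\varepsilon)\ge\frac{\alpha\sigma}2-\frac{25\alpha^2}{2d}\ge\frac{a\sigma^2d}4 .
\end{equation}

Outside a set of matrices $X_{-i}$ of probability $Ce^{-cd}$, we have $\PP(\mathcal E\mid X_{-i})\ge3/4$. Fix such an $X_{-i}$. Then \eqref{eq:grad0} holds, because it does not involve $\varepsilon$. With conditional probability at least $1/4$, both \eqref{eq:Phi} and $\nabla\Phi(0)'\varepsilon\le0$ hold. By convexity we always have
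\[
(\nabla\Phi(\varepsilon)-\nabla\Phi(0))'\varepsilon\ge\Phi(\varepsilon)-\Phi(0)-\nabla\Phi(0)'\varepsilon\ge0 .
\]
It follows that $\kappa\ge ad/16=100a^2d$. By \eqref{eq:grad0}, $\|\nabla\Phi(0)\|\le\sigma\sqrt\kappa$.

Let $P$ be the projection onto $\col(X_{-i})^\perp$. Then $\Phi(y)=\frac12\|Py\|^2+\Phi(y-Py)$. The second term is convex, so it contributes a nonnegative amount to $\kappa$. Hence $\kappa\ge\operatorname{tr}P\ge(n-p)_+$. Together the two bounds give $\kappa\ge c\nu$.

\emph{Step 2: one coordinate.} Take $q=3\log p$ and $\tau=C_2\sigma\sqrt{\log p/\nu}$, with $C_2$ so large that $\tau\ge C_1\sigma\sqrt{q/\kappa}$. If the constant $C$ of the theorem is large, then $\tau\le\sigma$ and $\tau\le t$. Apply Lemma~\ref{lem:perturb} with $g=X_i$ and with $g=-X_i$. With conditional probability at least $1-2p^{-3}$,
\[
\Phi(\varepsilon\pm\tau X_i)-\Phi(\varepsilon)>\frac{\tau^2\kappa}6\ge\frac{\alpha\tau}{\sqrt p}.
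\]
The last inequality holds because $\tau\kappa/6\ge\sigma\sqrt\kappa/6\ge10a\sigma\sqrt d/6\ge\alpha/\sqrt p$.

Let $F(s)$ be the minimum of the objective \eqref{eq:slope}, minus $\alpha J(\beta)$, subject to $b_i=\beta_i+s$. The function $F$ is convex, $F(0)=\Phi(\varepsilon)$, and $F(s)\ge\Phi(\varepsilon-sX_i)-\alpha|s|/\sqrt p$. Thus $F(\pm\tau)>F(0)$, and every SLOPE minimizer satisfies $|\hat\beta_i-\beta_i|<\tau$.

A union bound over $i$ gives a failure probability of at most $2p^{-2}+Cpe^{-cd}\le1/p$. The statement on patterns follows from \eqref{eq:thr}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:convex}}

Let $\theta=p/\sum_{j\le k}j^2$, so that $1\le\theta\le3p/k^3$. Choose integers $p_1,\dots,p_k$ with sum $p$ by rounding each $\theta(k+1-j)^2$ up or down. Let $M$ equal $j$ on a set $I_j$ of size $p_j$, and put
\[
\mathcal C=\{v\in\R^p\colon v\ge0,\ v_i\ge v_l\text{ whenever }M_i>M_l\}.
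\]
Suppose that $\beta$ has pattern $M$ and minimizes a symmetric norm on $\{b\colon Xb=X\beta\}$. Then the row space of $X$ contains a subgradient $v\ne0$ of this norm at $\beta$. This vector maximizes $v'\beta$ over the dual ball, which is symmetric, so $v\in\mathcal C$ by the rearrangement inequality.

The row space of $X$ has the same law as the kernel of a standard $(p-n)\times p$ matrix. By (F1) with $\psi=0$ and $s=\sqrt p/k$, it therefore suffices to prove
\begin{equation}\label{eq:width}
\E\max\{G'v\colon v\in\mathcal C,\ \|v\|=1\}\le C\sqrt p/k .
\end{equation}
For such a $v$, let $t_0=0$ and $t_j=\max_{i\in I_j}v_i$. Then $t_{j-1}\le v_i\le t_j$ on $I_j$, and $\sum_{j<k}p_{j+1}t_j^2\le1$. Put $S_j=\sum_{i\in I_j}G_i$ and $T_j=\sum_{i\in I_j}|G_i|$. Summation by parts and the Cauchy--Schwarz inequality give
\begin{align*}
G'v&\le\sum_{j<k}t_jS_{j+1}+\sum_{j<k}(t_j-t_{j-1})T_j+\|G_{I_k}\|\\
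&\le\Big(\sum_{j<k}\frac{(S_{j+1}+T_j-T_{j+1})^2}{p_{j+1}}\Big)^{1/2}+2\|G_{I_k}\|,
\end{align*}
where we used $t_{k-1}T_k\le\|G_{I_k}\|$. The $j$th numerator has mean at most $(p_j-p_{j+1})^2+C(p_j+p_{j+1})$. With $x=k-j\ge1$, we have $p_{j+1}\ge\theta x^2/2$, $p_j\le5\theta x^2$ and $|p_j-p_{j+1}|\le5\theta x$. So each fraction has mean at most $C\theta$. Since also $p_k\le2\theta$, the left side of \eqref{eq:width} is at most $C\sqrt{k\theta}\le C\sqrt p/k$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

We turn CLWE samples into a regression problem. The samples provide a known vector that differs from an integer vector $\beta$ by an unknown element of a known $m$-dimensional subspace. We hide this subspace among the least singular directions of the design.

Rescale so that $\Delta=1$. Then $\sigma\ge p^{-a}$, with $a=0$ in case (i). Put
\[
d=\lceil\Gamma\nu\rceil,\qquad K^2=\frac p{4\nu\log p},\qquad\eta=p^{-a-2}.
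\]
Since $\nu\ge p/k^2\ge1$ and $\Gamma\nu\le p/4$, we have
\begin{equation}\label{eq:param}
m\log p\le K^2\le\min\Big(p,\frac{k^2}{4\log p}\Big),\qquad\frac m{K^2}=o\Big(\frac dp\Big),\qquad\Gamma\le d\le\frac p4+1 .
\end{equation}
Let $\phi_s$ be the density of $\N(0,s^2)$. The Poisson summation formula gives
\begin{equation}\label{eq:poisson}
\vartheta_s(b):=\sum_{j\in\Z}\phi_s(b+j)=1+2\sum_{j\ge1}e^{-2\pi^2s^2j^2}\cos(2\pi jb).
\end{equation}

\paragraph{The prior.} The coordinates of $\beta$ are i.i.d., with $\PP(\beta_i=j)$ proportional to $\phi_K(j)$ for $j\in\Z$. By \eqref{eq:poisson},
\[
\E e^{s\beta_i}=e^{s^2K^2/2}\,\vartheta_K(sK^2)/\vartheta_K(0)\le e^{s^2K^2/2}.
\]
Hence $\E\beta_i^2=K^2(1+O(1/p))$, $\E\beta_i^4=O(K^4)$, and $\PP(\|\beta\|_\infty>k)\le2pe^{-k^2/(2K^2)}\le2/p$.

\paragraph{The reduction.} Take $p$ samples of $\mathrm{CLWE}(m,\eta)$, and let $A$ be the $p\times m$ matrix with rows $a_i'$. Put $\rho^2=K^2/2-m-\eta^2$, which is at least $K^2/3$ for large $p$. If any of the following steps fails, we return an arbitrary output.
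\begin{enumerate}
\item Draw $z\sim\N(0,\frac12K^2I_p)$. Independently for each $i$, draw $y_i$ from the coset $b_i-z_i+\Z$ with probability proportional to $\phi_\rho(y_i)$.
\item Put $S=\|y\|^2+pm$ and $y_\perp=P_{\col(A)^\perp}y$. Draw $Z\sim\mathrm{Beta}(\frac{p-d}2,\frac d2)$. The step fails if $SZ>\|y_\perp\|^2$. Otherwise choose $\omega\in[0,\pi/2]$ with $\cos^2\omega=SZ/\|y_\perp\|^2$. Draw a uniform orthonormal family $f_1,\dots,f_{p-d}$ in $(\col(A)+\R y)^\perp$, and set
\[
R=\mathrm{span}\Big(\cos\omega\,\frac{y_\perp}{\|y_\perp\|}+\sin\omega\,f_1,\ f_2,\dots,f_{p-d}\Big),\qquad V=R^\perp .
\]
Thus $\col(A)\subset V$, $\dim V=d$ and $\|P_Ry\|^2=SZ$.
\item Draw a standard $\tilde X\in\R^{n\times p}$. Let $\tilde V$ be spanned by $d$ orthonormal eigenvectors of $\tilde X'\tilde X$ belonging to its $d$ smallest eigenvalues. Draw $O$ uniformly among the orthogonal matrices that map $V$ onto $\tilde V$, and set $X=\tilde XO$. The step fails if $\|XP_V\|_{\rm op}>\sigma/(2K)$.
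\item Draw $\xi\sim\N(0,\sigma^2I_n-K^2XP_VX')$, and output $X$ and
\[
Y=X\big(P_R(y+z)+2P_Vz\big)+\xi .
\]
\end{enumerate}
These steps take polynomial time. In the planted case, there is a unique $\beta\in\Z^p$ such that
\begin{equation}\label{eq:beta}
y+z=\beta+Au+\eta e .
\end{equation}

\begin{lemma}\label{lem:red}
In the planted case, the law of $(\beta,X,Y)$ is within total variation $o(1)$ of model \eqref{eq:model} with the prior above. The law of $(\beta,V)$ is within $o(1)$ of the law under which $V$ is uniform and independent of $\beta$.
\end{lemma}

\begin{proof}
Condition on $u$. Put $g=Au\sim\N(0,mI_p)$ and $x=\beta-z+\eta e$, so that $y=x+g$. We have $A=gu'/m+A_0$, where $A_0=A(I_m-uu'/m)$ is independent of $(z,g,e,\beta)$.

\emph{Step 1.} The quadruples $(z_i,g_i,e_i,\beta_i)$ are i.i.d. With respect to Lebesgue and counting measure, their density is
\[
\phi_{K/\sqrt2}(z_i)\,\phi_{\sqrt m}(g_i)\,\phi_1(e_i)\,\phi_\rho(g_i+x_i)\big/\vartheta_\rho(g_i+x_i).
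\]
By \eqref{eq:param} and \eqref{eq:poisson}, $\sup|\vartheta_\rho-1|=o(1/p)$. Deleting the denominator and renormalizing therefore changes the joint law by $o(1)$. From now on we work with the modified law. Statements that hold with probability $1-o(1)$ for the Gaussian vectors $g$ and $e$ remain valid.

Put $K_0^2=\rho^2+m$, $\gamma=m/K_0^2$ and $v^2=m(1-\gamma)$. Completing squares gives
\begin{gather*}
\phi_{\sqrt m}(g_i)\,\phi_\rho(g_i+x_i)=\phi_{K_0}(x_i)\,\phi_v(g_i+\gamma x_i),\\
\phi_{K/\sqrt2}(z_i)\int\phi_1(e_i)\phi_{K_0}(x_i)\,de_i=\phi_{K/\sqrt2}(z_i)\,\phi_{K/\sqrt2}(\beta_i-z_i)=\phi_K(\beta_i)\,\phi_{K/2}(z_i-\beta_i/2).
\end{gather*}
Thus $\beta$ has the prior above, and
\begin{equation}\label{eq:cond}
2z=\beta+KG,\qquad g=-\gamma x+vH,
\end{equation}
where $G$ is standard and independent of $\beta$, and $H$ is standard and independent of $(\beta,z,e)$. The moments of the prior give $\|x\|^2=K_0^2p+O_P(K^2\sqrt p)$. Consequently
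\[
g'x=-pm+O_P(K\sqrt{mp}),\qquad\|g\|^2=pm+O_P(m\sqrt p).
\]
Since $S-\|x\|^2=\|g\|^2+2g'x+pm$, the leading terms cancel, and \eqref{eq:param} yields
\begin{equation}\label{eq:S}
\frac S{\|x\|^2}=1+O_P\Big(\frac{\sqrt m}{K\sqrt p}\Big)=1+o_P\Big(\frac{\sqrt d}p\Big).
\end{equation}

\emph{Step 2 rarely fails.} Given $(g,x)$, the space $\col(A)$ is the sum of $\R g$ and a uniform $(m-1)$-dimensional subspace of $g^\perp$. Therefore
\[
\frac{\|P_{\col(A)}x\|^2}{\|x\|^2}=\frac{(g'x)^2}{\|g\|^2\|x\|^2}+O_P\Big(\frac mp\Big)=O_P\Big(\frac m{K^2}\Big)=o_P\Big(\frac dp\Big).
\]
As $y_\perp=P_{\col(A)^\perp}x$, we get $\|y_\perp\|^2/\|x\|^2=1-o_P(d/p)$. On the other hand, $1-Z=(1+o_P(1))d/p$. By \eqref{eq:S}, $SZ/\|x\|^2=1-(1+o_P(1))d/p$. So Step 2 fails with probability $o(1)$. For the analysis, let $R$ be uniform in case of failure.

\emph{The subspace is nearly independent of the signal.} Condition on $(\beta,z,e)$, which fixes $x$. By \eqref{eq:cond}, the law of $(A,y)$ is invariant under the orthogonal maps of $\R^p$ that fix $x$. The same is then true of the law of $R$, and of course of the uniform law. These maps act transitively on the subspaces with a given value of
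\[
T=\|P_Rx\|^2/\|x\|^2 .
\]
Hence the distance from the conditional law of $R$ to the uniform law equals the distance from the conditional law of $T$ to its law under a uniform subspace, which is the law of $Z$.

When Step 2 succeeds, $P_Rg=0$, so $T=ZS/\|x\|^2$. Here $Z$ is independent of $(S,x)$. The density $f$ of $\log Z$ is absolutely continuous, with score
\[
\frac{p-d}2-\Big(\frac d2-1\Big)\frac Z{1-Z}.
\]
The first two moments of the beta prime variable $Z/(1-Z)$ show that the Fisher information of $f$ is $(p-d)(p-2)/(2(d-4))$, which is at most $p^2/d$ for $d\ge8$. A shift by $s$ therefore moves $f$ by at most $\frac12|s|\int|f'|\le|s|p/(2\sqrt d)$ in total variation. The average conditional distance is thus at most
\[
\PP(\text{Step 2 fails})+\E\min\Big(1,\ \frac p{2\sqrt d}\,\Big|\log\frac S{\|x\|^2}\Big|\Big),
\]
which is $o(1)$ by \eqref{eq:S}. At a cost of $o(1)$, we may now suppose that $V$ is uniform and independent of $(\beta,z,e)$, and that $Y$ is computed from $P_R(\beta+\eta e)$. By \eqref{eq:beta}, this vector equals $P_R(y+z)$ whenever Step 2 succeeds.

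\emph{Step 3.} The matrix $O$ is now Haar distributed and independent of $\tilde X$. So $X$ is standard, and $(X,V)$ is independent of $(\beta,z,e)$. The norm $\|XP_V\|_{\rm op}$ is the square root of the $d$th smallest eigenvalue of $\tilde X'\tilde X$.

In case (ii), $p-n\ge d$ and this norm is zero. In case (i), complete $\tilde X$ to a square standard matrix by adding rows or columns. By interlacing, the norm is at most the $j$th smallest singular value of the square matrix, where $j=d+(n-p)_+\le\min(2d,p/2)$. By (F3), with probability $1-o(1)$,
\[
2K\|XP_V\|_{\rm op}\le\frac{CKd}{\sqrt p}\le\frac{C\,\Gamma\sqrt\nu}{\sqrt{\log p}}\le\sigma .
\]

\emph{Step 4.} By \eqref{eq:cond},
\[
Y=X\beta+(KXP_VG+\xi)+\eta XP_Re .
\]
The covariance of $\xi$ is at least $\frac34\sigma^2I_n$. Conditionally on all the other variables, deleting the last term changes the law of $Y$ by at most $\eta\|X\|_{\rm op}\|e\|/\sigma$. This is $O_P(1/p)$, since $n\le2p$. Finally, given $(\beta,X,V)$, the vector $KXP_VG+\xi$ has law $\N(0,\sigma^2I_n)$.
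\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose first that a polynomial-time estimator satisfies $\|\hat\beta-\beta\|\le\sqrt p$ with probability at least $\delta>0$ for all large $p$. Run it on the output of the reduction, and put $\hat u=A^+(y+z-\hat\beta)$.

In the planted case, \eqref{eq:beta} gives $\hat u-u=A^+(\beta-\hat\beta+\eta e)$. Since $m=o(p)$, we have $\|A^+\|_{\rm op}\le2/\sqrt p$ and $\|e\|\le2\sqrt p$ with probability $1-o(1)$. By Lemma~\ref{lem:red}, $\|\hat u-u\|\le3$ with probability at least $\delta-o(1)$.

Take $p$ fresh samples, and accept if the average of $\cos(2\pi(b_i-a_i'\hat u))$ exceeds $\frac12e^{-20\pi^2}$. In the planted case, each term has conditional mean $\exp(-2\pi^2(\|\hat u-u\|^2+\eta^2))$. This is at least $e^{-20\pi^2}$ when $\|\hat u-u\|\le3$. In the null case, the conditional mean is zero whatever $\hat u$ is. By Hoeffding's inequality, the test has advantage at least $\delta-o(1)$. This contradicts the admissibility of $m$.

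Suppose next that $\hat M=\patt(\beta)$ with probability at least $\delta$ for all large $p$. Let $\hat\beta$ minimize $\|P_R(y+z-b)\|$ over $b\in E_{\hat M}$. With probability $1-o(1)$, the space $E_{\patt(\beta)}$ has dimension at most $k\le\sqrt p$. Up to an $o(1)$ change of law, $R$ is a uniform subspace of dimension at least $3p/4-1$, independent of $\beta$. The usual bounds on the extreme singular values of a Gaussian matrix then give $\|P_Rb\|\ge\|b\|/2$ for all $b\in E_{\patt(\beta)}$, with probability $1-o(1)$. On this event, if $\hat M$ is correct, \eqref{eq:beta} yields $\|\hat\beta-\beta\|\le2\eta\|e\|\le\sqrt p$. The same test gives a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:it}}

We may assume that $p$ is large. Put $L=p\Delta^2/(4\sigma^2)$. For $w\in\Z^p\setminus\{0\}$, the vector $\beta+\Delta w$ fits at least as well as $\beta$ with probability at most
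\[
\E\exp\Big(-\frac{\Delta^2\|Xw\|^2}{8\sigma^2}\Big)=\Big(1+\frac{L\|w\|^2}p\Big)^{-n/2}.
\]
Let $N_j$ be the number of $w\in\Z^p$ with $\|w\|^2=j$, and write $x=j/p$. The error probability is at most $\sum_{j=1}^{4k^2p}N_j(1+Lx)^{-n/2}$.

For $j\le p$, the inequality $\|w\|_1\le j$ gives $N_j\le2^j\binom{p+j}j\le(4e/x)^j$. We claim that $\log(1+Lx)\ge8x\log(4e/x)$ for $x\in[1/p,1]$. If $Lx\le1$, this follows from $L\ge16\log(4ep)$. If $Lx>1$ and $x$ is below a small absolute constant $x_0$, the right side is at most $\log2$. If $x\ge x_0$, it follows because $L\to\infty$. Since $n\ge p/2$, these terms sum to at most $\sum_{j\le p}(j/(4ep))^j=O(1/p)$.

For $j>p$, a volume comparison gives $N_j\le(Cx)^{p/2}$. As $1<x\le4k^2$, each term is at most
\[
C^{p/2}(4k^2)^{(p-n)_+/2}L^{-n/2}\le(C/\log p)^{p/4}.
\]
There are at most $4p^2$ such terms, which completes the proof. \qed

\end{document}
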